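\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ball}{\operatorname{Ball}}

\title{The polynomial Bogolyubov--Ruzsa conjecture\\ holds up to signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial Bogolyubov--Ruzsa conjecture predicts that if $A\subseteq\F_2^n$ has density $\alpha$, then a bounded sumset of $A$ contains an affine subspace of codimension $O(\log\alpha^{-1})$. We prove this prediction, with three summands, for \emph{signed subspaces}: integer combinations of indicator functions of affine subspaces that take at least one odd value. For any nonempty $A,B,C\subseteq\F_2^n$, the set $A+B+C$ contains the support of such a combination in which every subspace has size at least $(|A||B||C|/|A+B+C|)^{1/2}$. The proof replaces almost-periodicity by a compression defined through the $2$-adic valuation.

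For sets of density $\alpha$ we determine the optimal constant for every number $k\ge3$ of summands. In particular, $A+A+A$ contains the support of a nonzero polynomial of degree at most $1.441\log_2\alpha^{-1}$. For two summands we show that Hamming balls are exactly extremal, which gives codimension $O(\sqrt{n\log\alpha^{-1}})$.

The conjecture for genuine subspaces remains open. We give counterexamples to two natural statements that would imply it.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ever since Croot and Sisask \cite{CS} discovered their sampling argument, progress on the Bogolyubov--Ruzsa lemma has come mainly from almost-periodicity. Sanders \cite{San12} used it to show that if $A\subseteq\F_2^n$ has density $\alpha$, then $4A:=A+A+A+A$ contains a subspace of codimension $O(\log^4\alpha^{-1})$. Ben-Sasson, Ron-Zewi, Tulsiani and Wolf \cite{BRTW} rebuilt his proof on Chernoff bounds and made it algorithmic. The exponent $4$ has very recently been lowered to $3$ by Fei \cite{Fei} and by Hosseini, Kelley and Lovett \cite{HKL}. It drops to $2$ for $8A$ \cite{HKL}, and for $12A$ by an argument of Polcyn, Reiher and Schoen \cite{PRS}.

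The goal of this line of work is the exponent $1$. The \emph{polynomial Bogolyubov--Ruzsa conjecture} asserts that for some fixed $k$ the sumset $kA$ contains a subspace of codimension $O(\log\alpha^{-1})$. Green and Tao \cite[Section 4]{GT} suggested that three summands might suffice for an affine subspace. The conjecture implies the polynomial Freiman--Ruzsa conjecture, now a theorem of Gowers, Green, Manners and Tao \cite{GGMT}, but it is still open. Moreover, almost-periodicity in total variation cannot give the exponent $1$ for any fixed $k$ \cite{HKL}.

The conjecture says that some nonzero combination
\[
h=c_1\ind{V_1}+\dots+c_s\ind{V_s},
\]
with nonnegative integer coefficients $c_i$ and affine subspaces $V_i$ of codimension $O(\log\alpha^{-1})$, vanishes outside $kA$. Here we prove this with $k=3$, provided that the integers $c_i$ may have either sign. Once signs are allowed, a normalization is needed, because $2^{n-1}$ times the indicator of a point is an integer combination of hyperplanes. We therefore require that $h$ take an odd value, as the indicator of a subspace does. We call such a function a \emph{signed subspace}, and say that a set \emph{contains} it if $h$ vanishes outside the set.

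Our main result, Theorem \ref{thm:main}, states that for all nonempty $A,B,C\subseteq\F_2^n$, the sumset $A+B+C$ contains a signed subspace built from affine subspaces of size at least
\[
\sqrt{\frac{|A|\,|B|\,|C|}{|A+B+C|}}\,.
\]
If $|A+A|\le K|A|$, this gives size at least $K^{-3/2}|A|$ inside $3A$. If $A$ has density $\alpha$, it gives codimension at most $\frac32\log\alpha^{-1}$. The proof does not use \cite{GGMT}.

\medskip\noindent\textbf{Applications.}
For dense sets we can determine the best constant. In Section \ref{subsec:dense} we show that for $k\ge3$ the set $kA$ contains a signed subspace of codimension at most $C_k\log\alpha^{-1}$, where $C_3=1/\log\frac{1+\sqrt5}2=1.4404\ldots$ and $C_k\to1$. None of the constants $C_k$ can be improved.

Reducing modulo $2$, we find that $3A$ contains the support of a nonzero polynomial of degree at most $C_3\log\alpha^{-1}$. To our knowledge, even this statement was previously available only through genuine subspaces, and so with an exponent larger than $1$. It makes some consequences of the conjecture unconditional. For instance, adding any $\lfloor C_3\log\alpha^{-1}\rfloor$ affinely spanning sets to $3A$ gives the whole space. It also reduces the conjecture to the case in which $A$ is the support of a low-degree polynomial. These consequences are in Section \ref{subsec:conseq}.

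In Section \ref{sec:two} we turn to Green's problem on subspaces in $A+A$, which is also treated in \cite{BRTW}. Its signed version has an exact answer: Ruzsa's example, the Hamming ball, is extremal.

\medskip\noindent\textbf{Signed vs.\ genuine subspaces.}
We do not prove the conjecture itself. Our argument gives no control on the number of subspaces in $h$ or on their coefficients, and the support of a signed subspace need not contain a large genuine one (Proposition \ref{prop:gap}). Still, the integer statement is much more restrictive than its reduction modulo $2$. A nondegenerate quadric is the support of a polynomial of degree $2$, yet every signed subspace inside it has codimension linear in $n$ (Appendix \ref{app:quadric}).

Section \ref{sec:limits} also rules out two approaches to the unsigned problem. The proof in \cite{BRTW} finds a coset most of which lies in $A+A$, and we show that this is impossible in codimension $O(\log\alpha^{-1})$. We also show that a set with no density increments at a fixed rate can have a small $k$-fold sumset, however large $k$ is.

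\medskip\noindent\textbf{Earlier ideas used.}
Green and Tao \cite{GT} proved the conjecture for downsets, using a theorem of Frankl \cite{Fra}. Our inequalities for downsets are versions of that theorem, and the inductions that prove them are modelled on those of Talagrand \cite{Tal}. Attaching a downset of leading monomials to a set of points is a familiar device in extremal set theory \cite{ARS}. Leading terms in group rings appear in Petrov's approach \cite{Pet} to the method of Croot, Lev and Pach \cite{CLP}, and term orders that take a valuation into account are studied by Chan and Maclagan \cite{CM}. The new step is Theorem \ref{thm:compression}, a compression that respects addition and from which one can recover structure in the original set.

\section{Preliminaries}\label{sec:prelim}

We identify a vector in $\F_2^n$ with its support, a subset of $[n]=\{1,\dots,n\}$. Thus $|x|$ is the Hamming weight of $x$, and addition is symmetric difference. We write $\Ball(a)=\{x:|x|\le a\}$. A set $F\subseteq\F_2^n$ is a \emph{downset} if every subset of a member of $F$ belongs to $F$. For such a set we define downsets in $\F_2^{n-1}$ by
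\[
F^0=\{x:(x,0)\in F\},\qquad F^1=\{x:(x,1)\in F\},
\]
and note that $F^1\subseteq F^0$. We write $\log$ for the logarithm to base $2$.

\begin{definition}\label{def:signed}
Let $0\le m\le n$. A \emph{signed subspace} of dimension $m$, or of codimension $n-m$, is a function $h:\F_2^n\to\Z$ that takes at least one odd value and is an integer linear combination of indicator functions of affine subspaces of dimension at least $m$. A set $B$ \emph{contains} $h$ if $\supp h\subseteq B$.
\end{definition}

Signed subspaces share several properties of genuine ones.

\begin{lemma}\label{lem:basic}
Let $h$ be a signed subspace of codimension $r$.
\begin{enumerate}
\item The reduction of $h$ modulo $2$ is a nonzero polynomial of degree at most $r$.
\item The support of $h$ has at least $2^{n-r}$ elements, and it meets every Hamming ball of radius $r$.
\item The Fourier coefficients $\E_x h(x)(-1)^{\gamma\cdot x}$ are integer multiples of $2^{-r}$.
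\end{enumerate}
\end{lemma}

\begin{proof}
The indicator of an affine subspace of codimension $s\le r$ is, modulo $2$, a product of $s$ affine functions, and its Fourier coefficients are $0$ or $\pm2^{-s}$. This gives the first and third statements. A nonzero polynomial of degree at most $r$ is nonzero at $2^{n-r}$ or more points, by the minimum distance of Reed--Muller codes. For the statement about balls, translate the centre to $0$ and choose an inclusion-minimal monomial $\prod_{i\in T}x_i$ of the polynomial. The polynomial equals $1$ at the point $T$, and $|T|\le r$.
\end{proof}

In particular, by considering the ball centred at the all-ones vector, we see that
\begin{equation}\label{eq:ball}
\text{every signed subspace contained in $\Ball(a)$ has dimension at most $a$.}
\end{equation}

The next lemma trades a factor of $2$ for one dimension.

\begin{lemma}\label{lem:trade}
Let $m\le n-1$, let $E$ be an affine subspace, and let $b\ge0$ be an integer with $b+\dim E\ge m$. Then $2^b\ind E$ is an integer combination of indicator functions of affine subspaces of dimension at least $m$.
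\end{lemma}

\begin{proof}
We use induction on $m-\dim E$, there being nothing to prove if $\dim E\ge m$. Otherwise $b\ge1$ and $\dim E\le n-2$. So $E$ lies in an affine subspace consisting of four disjoint translates $E,E_1,E_2,E_3$. The union of any two of these is an affine subspace of dimension $\dim E+1$, and
\[
2\cdot\ind E=\ind{E\cup E_1}+\ind{E\cup E_2}-\ind{E_1\cup E_2}.
\]
Multiply by $2^{b-1}$ and apply the induction hypothesis to each term.
\end{proof}

It will be convenient to use the unnormalized convolution
\[
(f*g)(x)=\sum_{y}f(y)g(x+y),
\]
which is supported on $\supp f+\supp g$. Finally, $v(c)$ denotes the exponent of $2$ in a rational number $c$, with $v(0)=\infty$. Recall that $v(c+c')\ge\min\{v(c),v(c')\}$, with equality when $v(c)\ne v(c')$.

\section{A valuation-based compression}\label{sec:compression}

For comparison, we recall the case of the conjecture proved by Green and Tao \cite[Section 4]{GT}.

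\begin{proposition}[Green--Tao]\label{prop:gt}
If $A\subseteq\F_2^n$ is a downset of density $\alpha$, then $3A$ contains a subspace of codimension $O(\log\alpha^{-1})$.
\end{proposition}

Classical compressions turn any set into a downset of the same size without enlarging its sumsets. However, they also create subspaces where there were none, so Proposition \ref{prop:gt} does not transfer back to the original set. The third property below provides the missing transfer.

\begin{theorem}[$2$-adic compression]\label{thm:compression}
One can assign to every $A\subseteq\F_2^n$ a downset $\Delta(A)\subseteq\F_2^n$ in such a way that the following hold.
\begin{enumerate}
\item $|\Delta(A)|=|A|$.
\item $\Delta(A)+\Delta(B)\subseteq\Delta(A+B)$ for all $A$ and $B$.
\item If $\Delta(A)$ has an element of Hamming weight $m$, then $A$ contains a signed subspace of dimension $m$.
\end{enumerate}
\end{theorem}

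Here is the idea. We expand functions in the indicators of coordinate subspaces, and measure a term by the dimension of its subspace plus the $2$-adic valuation of its coefficient. Lemma \ref{lem:trade} says that these two quantities can be exchanged. We count each dimension as slightly less than one factor of $2$. This breaks all ties, and it makes the convolution of two overlapping coordinate subspaces a term of higher order. The set $\Delta(A)$ then records the leading terms of the functions supported on $A$.

\subsection{Leading sets}\label{subsec:leading}

For $S\subseteq[n]$, let $u_S$ be the indicator function of the coordinate subspace $\{x:x\subseteq S\}$, which has dimension $|S|$. The matrix $(u_S(x))_{S,x}$ is unitriangular, so the $u_S$ form a $\Z$-basis of the integer-valued functions on $\F_2^n$. They satisfy
\begin{equation}\label{eq:rules}
u_S*u_T=2^{|S\cap T|}\,u_{S\cup T},\qquad (1-x_i)\cdot u_S=u_{S\setminus\{i\}},
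\end{equation}
where the second product is pointwise and $x_i$ is read as an element of $\{0,1\}\subset\Z$.

Put $\lambda_i=1-2^{-i}$ and $\lambda(S)=\sum_{i\in S}\lambda_i$. Then
\begin{equation}\label{eq:lambda}
|S|-1<\lambda(S)\le|S|,
\end{equation}
and the $2^n$ numbers $\lambda(S)$ are distinct modulo $1$. For a function $f=\sum_Sc_Su_S$ with rational coefficients, define its \emph{order} by
\[
w(f)=\min_S\big(v(c_S)+\lambda(S)\big).
\]
If $f\neq0$, the minimum is attained at exactly one set $S$, which we call the \emph{leading set} of $f$. Multiplying $f$ by a nonzero rational does not change it. The properties of $v$ give $w(f+g)\ge\min\{w(f),w(g)\}$, and they also give
\begin{equation}\label{eq:dominant}
w(g)>w(f)\quad\Longrightarrow\quad\text{$f+g$ is nonzero and has the same leading set as $f$.}
\end{equation}
We define $\Delta(A)$ to be the collection of leading sets of all nonzero functions $f:\F_2^n\to\Q$ with $\supp f\subseteq A$.

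\begin{claim}\label{clm:count}
The nonzero members of a $d$-dimensional $\Q$-vector space $L$ of functions have exactly $d$ different leading sets. In particular, $|\Delta(A)|=|A|$.
\end{claim}

\begin{proof}
Nonzero multiples of functions with different leading sets have different orders. By \eqref{eq:dominant}, such functions are linearly independent, so there are at most $d$ leading sets.

For the reverse inequality we use induction on $d$. Choose a nonzero $f\in L$, with leading set $S$. The members of $L$ whose coefficient of $u_S$ vanishes form a space of dimension $d-1$. They supply $d-1$ leading sets, none of which is $S$.
\end{proof}

\begin{claim}\label{clm:down}
$\Delta(A)$ is a downset.
\end{claim}

\begin{proof}
Let $f=\sum_Tc_Tu_T$ be supported on $A$ with leading set $S$, and let $i\in S$. The function
\[
(1-x_i)f=\sum_Tc_Tu_{T\setminus\{i\}}
\]
is also supported on $A$. The summand with $T=S$ has order $w(f)-\lambda_i$. Any other nonzero summand has order at least $v(c_T)+\lambda(T)-\lambda_i$, which is strictly larger. By \eqref{eq:dominant}, $(1-x_i)f$ has leading set $S\setminus\{i\}$.
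\end{proof}

\begin{claim}\label{clm:product}
If $f$ and $g$ have disjoint leading sets $S$ and $T$, then $f*g$ is nonzero and has leading set $S\cup T$.
\end{claim}

\begin{proof}
Write $f=\sum c_{S'}u_{S'}$ and $g=\sum d_{T'}u_{T'}$. By \eqref{eq:rules}, the summand $c_{S'}d_{T'}\,u_{S'}*u_{T'}$ of $f*g$ has order
\[
\big(v(c_{S'})+\lambda(S')\big)+\big(v(d_{T'})+\lambda(T')\big)+\sum_{i\in S'\cap T'}(1-\lambda_i).
\]
This equals $w(f)+w(g)$ when $(S',T')=(S,T)$, and it is strictly larger for every other pair. Now apply \eqref{eq:dominant}.
\end{proof}

\subsection{From leading sets to signed subspaces}\label{subsec:transfer}

\begin{proof}[Proof of Theorem \ref{thm:compression}]
Claims \ref{clm:count} and \ref{clm:down} show that $\Delta(A)$ is a downset of size $|A|$.

For the second property, let $S\in\Delta(A)$ and $T\in\Delta(B)$. Then $S\setminus T\in\Delta(A)$ and $T\setminus S\in\Delta(B)$. Choose functions supported on $A$ and on $B$ with these two disjoint leading sets. Their convolution is supported on $A+B$, and by Claim \ref{clm:product} its leading set is $(S\setminus T)\cup(T\setminus S)=S+T$.

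For the third property, let $S\in\Delta(A)$ have $|S|=m$. If $m=n$, then $\Delta(A)$ is all of $\F_2^n$, hence so is $A$, and the constant function $1$ will do. So assume that $m\le n-1$. Choose $h=\sum_Tc_Tu_T$ supported on $A$ with leading set $S$, and rescale it so that the $c_T$ are integers with no common factor. Since the $u_T$ form a $\Z$-basis, $h$ is integer-valued and $h/2$ is not. Thus $h$ takes an odd value. For every $T$ with $c_T\ne0$, the definition of the leading set and \eqref{eq:lambda} give
\[
v(c_T)+|T|\ \ge\ v(c_T)+\lambda(T)\ \ge\ v(c_S)+\lambda(S)\ \ge\ \lambda(S)\ >\ m-1.
\]
The left-hand side is an integer, so $v(c_T)+|T|\ge m$. By Lemma \ref{lem:trade}, each term $c_Tu_T$ is an integer combination of indicators of affine subspaces of dimension at least $m$. Therefore $h$ is a signed subspace of dimension $m$.
\end{proof}

\section{A signed polynomial Bogolyubov--Ruzsa theorem}\label{sec:bogolyubov}

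Theorem \ref{thm:compression} reduces the search for signed subspaces to the search for heavy elements in sums of downsets. We first treat arbitrary sets, and then optimize the constant for dense ones.

\subsection{Threefold sumsets of arbitrary sets}\label{subsec:main}

\begin{theorem}[Signed polynomial Bogolyubov--Ruzsa theorem]\label{thm:main}
Let $A,B,C\subseteq\F_2^n$ be nonempty. Then $A+B+C$ contains a signed subspace whose dimension $m$ satisfies
\[
|A|\,|B|\,|C|\ \le\ 4^m\,|A+B+C|.
\]
In particular, if $|A+A|\le K|A|$, then $3A$ contains a signed subspace with $2^m\ge K^{-3/2}|A|$.
\end{theorem}

The corresponding statement for downsets is the following.

\begin{lemma}\label{lem:three}
Let $F_1,F_2,F_3,U\subseteq\F_2^n$ be downsets with $F_1+F_2+F_3\subseteq U\subseteq\Ball(m)$. Then $|F_1||F_2||F_3|\le4^m|U|$.
\end{lemma}

\begin{proof}
We use induction on $n$. We may assume that each $F_j$ is nonempty, in which case $m\ge0$ and the case $n=0$ is clear. For $n\ge1$, put
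\[
\Pi=|F_1^0||F_2^0||F_3^0|,\qquad z=\max_j\frac{|F_j^1|}{|F_j^0|}\in[0,1],
\]
and suppose that the maximum is attained at $j=1$. We have
\[
F_1^0+F_2^0+F_3^0\subseteq U^0\subseteq\Ball(m),\qquad F_1^1+F_2^0+F_3^0\subseteq U^1\subseteq\Ball(m-1).
\]
The induction hypothesis gives $4^m|U^0|\ge\Pi$ and $4^m|U^1|\ge4z\Pi$. Since $|U|=|U^0|+|U^1|$ and $|U^0|\ge|U^1|$, it follows that
\[
4^m|U|\ \ge\ \max\{1+4z,\ 8z\}\cdot\Pi.
\]
On the other hand, $|F_1||F_2||F_3|\le(1+z)^3\Pi$. It remains to check that $(1+z)^3\le\max\{1+4z,8z\}$ on $[0,1]$. The left-hand side is convex, and the right-hand side is linear on $[0,\frac14]$ and on $[\frac14,1]$. At $z=0,\frac14,1$ the inequality reads $1\le1$, $\frac{125}{64}\le2$ and $8\le8$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U=\Delta(A+B+C)$, and let $m$ be the largest Hamming weight of an element of $U$. By Theorem \ref{thm:compression}, the set $A+B+C$ contains a signed subspace of dimension $m$, and $\Delta(A)+\Delta(B)+\Delta(C)\subseteq U$. Since $\Delta$ preserves cardinalities, Lemma \ref{lem:three} gives the required inequality. The last assertion follows from Pl\"unnecke's inequality $|3A|\le K^3|A|$ (see \cite[Chapter 6]{TV}).
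\end{proof}

Equality holds when $A=B=C$ is a subspace. Moreover, the exponent $\frac12$ in the resulting bound $2^m\ge|A|\,(|A|/|3A|)^{1/2}$ cannot be lowered. Indeed, for $A=\Ball(1)$ we have $|A|=n+1$ and $|3A|=\Theta(n^3)$, while $m\le3$ by \eqref{eq:ball}.

\subsection{The optimal constant for dense sets}\label{subsec:dense}

For $k\ge3$, the strictly convex function $u^k-2u+1$ vanishes at $u=1$ and at exactly one point $\theta_k\in(\frac12,1)$. Set
\[
C_k=\frac1{\log(1/\theta_k)}.
\]
Thus $\theta_3=\frac{\sqrt5-1}2$, $C_3=1.4404\ldots$ and $C_4=1.137\ldots$, and $C_k\to1$ as $k\to\infty$.

\begin{theorem}[Signed Bogolyubov lemma with optimal constant]\label{thm:dense}
Let $k\ge3$, and let $A_1,\dots,A_k\subseteq\F_2^n$ have positive densities $\alpha_1,\dots,\alpha_k$. Then $A_1+\dots+A_k$ contains a signed subspace of codimension at most
\[
\frac{C_k}{k}\sum_{j=1}^k\log\alpha_j^{-1}.
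\]
Conversely, there are sets $A$ of density $\alpha\to0$ such that every signed subspace contained in $kA$ has codimension at least $(C_k-o(1))\log\alpha^{-1}$.
\end{theorem}

For equal sets, the next lemma is Frankl's bound on $k$-wise $t$-intersecting families \cite{Fra}, stated for the complementary family. We include a proof that allows different sets.

\begin{lemma}\label{lem:frankl}
Let $k\ge3$ and $t\ge0$ be integers. If $F_1,\dots,F_k\subseteq\F_2^n$ are downsets of densities $\alpha_1,\dots,\alpha_k$ with $F_1+\dots+F_k\subseteq\Ball(n-t)$, then $\prod_j\alpha_j\le\theta_k^{kt}$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_k$ and use induction on $n$. We may assume that $t\ge1$ and that each $F_j$ is nonempty, which forces $n\ge1$. Let $a_j\ge b_j$ be the densities of $F_j^0$ and $F_j^1$ in $\F_2^{n-1}$, so that $\alpha_j=(a_j+b_j)/2$. Put $\Pi=\prod_ja_j$.

The sum of the sets $F_j^0$ lies in $\Ball((n-1)-(t-1))$. If one summand $F_j^0$ is replaced by $F_j^1$, then the sum lies in $\Ball((n-1)-t)$. By the induction hypothesis,
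\[
\Pi\le\theta^{k(t-1)}\qquad\text{and}\qquad\Pi\cdot\frac{b_j}{a_j}\le\theta^{kt}\quad\text{for every }j.
\]
If $\Pi\le\theta^{kt}$, we are done, since $\alpha_j\le a_j$. Otherwise $\theta^{kt}/\Pi=u^k$ for some $u\in[\theta,1]$, and $b_j\le u^ka_j$ for every $j$. By convexity, $(1+u^k)/2\le u$ on $[\theta,1]$. Hence
\[
\prod_j\alpha_j\ \le\ \Pi\Big(\frac{1+u^k}2\Big)^k\ \le\ \Pi u^k\ =\ \theta^{kt}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $n-t$ be the largest Hamming weight in $\Delta(A_1+\dots+A_k)$. By Theorem \ref{thm:compression}, the sumset contains a signed subspace of codimension $t$, and Lemma \ref{lem:frankl} applies to the downsets $\Delta(A_j)$. Taking logarithms gives the stated bound on $t$.

For the converse, write $\theta=\theta_k$ and $p=\theta^{k-1}/2$, so that $1-p=1/(2\theta)$. The derivative of $u^k-2u+1$ at its smaller zero $\theta$ is negative, which means that $kp<1$. Let
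\[
a=\lfloor pn\rfloor,\qquad A=\Ball(a),\qquad t=n-ka\ge(1-kp)n.
\]
Since $kA=\Ball(n-t)$, every signed subspace in $kA$ has codimension at least $t$, by \eqref{eq:ball}. Now $p^a(1-p)^{n-a}=2^{-n}\theta^{-t}$, so Stirling's formula gives
\[
\alpha\ \ge\ 2^{-n}\binom na\ =\ \theta^t\binom nap^a(1-p)^{n-a}\ =\ \theta^t\cdot\Omega_k(n^{-1/2}).
\]
Thus $\log\alpha^{-1}\le t/C_k+O_k(\log n)$. Finally, $\alpha\to0$ as $n\to\infty$ because $p<\frac12$.
\end{proof}

\subsection{Consequences}\label{subsec:conseq}

The conclusions of the next corollary make no reference to signs. All three would be immediate if $3A$ contained a genuine affine subspace of codimension $r$.

\begin{corollary}\label{cor:degree}
Let $A\subseteq\F_2^n$ have density $\alpha>0$, and let $r=\lfloor C_3\log\alpha^{-1}\rfloor$.
\begin{enumerate}
\item There is a nonzero polynomial $P:\F_2^n\to\F_2$ of degree at most $r$ with $\supp P\subseteq3A$.
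\item There is a nonempty set $B\subseteq3A$ whose density in each affine subspace is either $0$ or at least $\alpha^{C_3}$.
\item If each of $S_1,\dots,S_r$ affinely spans $\F_2^n$, then $3A+S_1+\dots+S_r=\F_2^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:dense} and Lemma \ref{lem:basic}. For the second, take $B=\supp P$. The restriction of $P$ to an affine subspace has degree at most $r$, so its support there is either empty or of density at least $2^{-r}$.

For the third, suppose that $P$ is not constant. The differences of elements of $S_1$ span $\F_2^n$, so there are $s,s'\in S_1$ for which $P(x+s)+P(x+s')$ is a nonzero polynomial. It has smaller degree than $P$ and is supported on $3A+S_1$. Repeating this with $S_2,S_3,\dots$, we reach the constant polynomial $1$ after at most $r$ steps.
\end{proof}

\begin{corollary}[Reduction to low-degree polynomials]\label{cor:reduction}
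The polynomial Bogolyubov--Ruzsa conjecture is equivalent to the following assertion. There are constants $k$ and $C$ such that for every nonzero polynomial $P$ of degree $r$, the $k$-fold sumset of $\supp P$ contains an affine subspace of codimension at most $Cr$.
\end{corollary}

\begin{proof}
The conjecture implies the assertion because $\supp P$ has density at least $2^{-r}$. Conversely, the assertion and Corollary \ref{cor:degree} give an affine subspace of codimension at most $CC_3\log\alpha^{-1}$ in $3kA$, and hence a linear one in $6kA$.
\end{proof}

\section{Sumsets of two sets contain large signed subspaces}\label{sec:two}

With two summands the codimension has to depend on $n$. Green \cite{Green} showed that if $A$ has density $\alpha$, then $A+A$ contains a subspace of dimension $\Omega(\alpha^2n)$, and Sanders \cite{San11} improved this to $\Omega(\alpha n)$. A sampling proof of a comparable bound is given in \cite{BRTW}. In the other direction, Hamming balls are the finite field version of Ruzsa's niveau sets \cite{Ruz}, and they show that codimension $\Omega(\sqrt n)$ may be needed at constant density \cite{Green}. For signed subspaces this example gives exactly the right answer.

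\begin{theorem}[Hamming balls are extremal]\label{thm:two}
Let $0\le a,b\le n$ be integers, and let $A,B\subseteq\F_2^n$ satisfy $|A|\ge|\Ball(a)|$ and $|B|\ge|\Ball(b)|$. Then $A+B$ contains a signed subspace of dimension $\min\{n,a+b\}$, and this is best possible.

In particular, if $A$ has density $\alpha>0$, then $A+A$ contains a signed subspace of codimension at most $\sqrt{2n\ln\alpha^{-1}}+2$.
\end{theorem}

For $A=B$, the reduction of this statement modulo $2$ can also be obtained, up to constants, from the rank lemma of Croot, Lev and Pach \cite{CLP}. Our proof uses Harper's vertex-isoperimetric theorem \cite{Har} in the following form. If $X\subseteq\F_2^n$ satisfies $|X|\ge|\Ball(a)|$, then $|X+\Ball(r)|\ge|\Ball(a+r)|$ for every integer $r\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $r=\max\{0,n-a-b\}$, and let $e$ be the all-ones vector. By Harper's theorem,
\[
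|\Delta(A)+\Ball(r)|+|e+\Delta(B)|\ \ge\ |\Ball(n-b)|+|\Ball(b)|\ >\ 2^n.
\]
The two sets on the left therefore intersect. So there are $S\in\Delta(A)$ and $T\in\Delta(B)$ with $|S+T+e|\le r$. Then $S+T$ lies in $\Delta(A+B)$ and has weight at least $n-r$, and Theorem \ref{thm:compression} supplies the signed subspace. By \eqref{eq:ball}, the sets $A=\Ball(a)$ and $B=\Ball(b)$ show that the dimension cannot be increased.

For the last assertion, take $a=b=\lfloor n/2-\sqrt{(n/2)\ln\alpha^{-1}}\rfloor$. If this is negative, a single point will do. Otherwise Hoeffding's inequality gives $|\Ball(a)|\le\alpha2^n$, and the first part applies.
\end{proof}

\section{Obstacles to removing the signs}\label{sec:limits}

We begin by noting that a proof of the unsigned conjecture cannot use Definition \ref{def:signed} alone. It must also exploit the additive structure of the set.

\begin{proposition}\label{prop:gap}
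For all large $n$ there is a signed subspace of codimension $2$ whose support contains no affine subspace of codimension $r=\lfloor\frac12\log n\rfloor$.
\end{proposition}

\begin{proof}
Choose $N=\lfloor n^2/2\rfloor$ points independently at random. There are at most $2^{r(n+1)}$ affine subspaces of codimension $r$, and each is missed with probability at most $\exp(-N/\sqrt n)$. So some choice of points meets all of them.

There are more than $N$ multilinear monomials of degree at most $2$, and each is the indicator of an affine subspace of codimension at most $2$. Some nontrivial combination of them, with integer coefficients having no common factor, vanishes at all $N$ points. It takes an odd value, because the multilinear monomials form a $\Z$-basis of the integer-valued functions.
\end{proof}

The proof of the quasipolynomial Bogolyubov--Ruzsa lemma in \cite{BRTW} finds a coset of which $81\%$ lies in $A+A$. No such intermediate statement can hold at the conjectured codimension.

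\begin{proposition}\label{prop:most}
There are a constant $c>0$ and sets $A$ of density $\alpha\to0$ with the following property. The set $A+A$ contains only an $o(1)$ fraction of any affine subspace of codimension at most $c\log\alpha^{-1}\sqrt{\log\log\alpha^{-1}}$.
\end{proposition}

\begin{proof}
Let $s$ be a large even integer, let $\ell=s^2$, and let $A_0=\Ball(\ell/2-s)\subseteq\F_2^\ell$. By the central limit theorem, $A_0$ has density between $2^{-6}$ and $\frac12$. Elements of $A_0+A_0$ have weight at most $\ell-2s$. An affine subspace of $\F_2^\ell$ of codimension less than $2s$ has a point of larger weight, obtained by setting all its free coordinates to $1$.

Put $t=\ell2^\ell$ and $A=A_0^t$, so that $t\le\log\alpha^{-1}\le6t$ and $\log\log\alpha^{-1}\le2s^2$. Let $V$ be an affine subspace of codimension at most $st$, and let $(x_1,\dots,x_t)$ be a uniformly random point of $V$, split into blocks of length $\ell$. Given the earlier blocks, $x_i$ is uniform on an affine subspace whose codimension $r_i$ does not depend on their values, and $\sum_ir_i=\codim V$. Hence $r_i<2s$ for at least $t/2$ indices $i$. For each of these, the conditional probability that $x_i\notin A_0+A_0$ is at least $2^{-\ell}$. So the fraction of $V$ that lies in $A+A$ is at most $(1-2^{-\ell})^{t/2}\le e^{-\ell/2}$.
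\end{proof}

Another natural approach is by density increments, as in the work of Kelley and Meka \cite{KM}. Call a set of density $\alpha$ \emph{$c$-spread} if its density in every affine subspace $U$ is at most $2^{c\codim U}\alpha$. Every nonempty set becomes $c$-spread after restriction to a suitable affine subspace of codimension at most $c^{-1}\log\alpha^{-1}$. The conjecture would therefore follow if, for some fixed $c$ and $k$, the $k$-fold sumset of a $c$-spread set always had density greater than $\frac12$. This is false.

\begin{proposition}\label{prop:spread}
For all $k\ge2$ and $c,\varepsilon>0$ there is a nonempty $c$-spread set $A$, in some $\F_2^n$, such that $kA$ has density less than $\varepsilon$.
\end{proposition}

The construction iterates the example of a spread intersecting family due to Lovett, Solomon and Zhang \cite{LSZ} (see also \cite{ALWZ}).

\begin{proof}
Define $\kappa$ by $1+\kappa=2^{c/2}$. We first construct a random subset $T$ of a finite set $\Omega$ such that any $k$ possible values of $T$ have a common element and
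\begin{equation}\label{eq:spreadset}
\Pr[I\subseteq T]\le\kappa^{|I|}\qquad\text{for every }I\subseteq\Omega.
\end{equation}
Choose positive integers $q_k,q_{k-1},\dots,q_1$ in turn so that $q_j\ge(k/\kappa)^{t_j}$, where $t_j=q_{j+1}\cdots q_k$. Let $\Omega=[q_1]\times\dots\times[q_k]$. Take independent uniformly random functions $\phi_j:[q_1]\times\dots\times[q_{j-1}]\to[q_j]$, and put
\[
T_j=\{\omega\in\Omega:\omega_j=\phi_j(\omega_1,\dots,\omega_{j-1})\},\qquad T=T_1\cup\dots\cup T_k.
\]
Given $k$ values of $T$, define $\omega_1,\omega_2,\dots$ successively, using the function $\phi_j$ from the $j$th value to define $\omega_j$. The resulting point lies in all $k$ sets. The event $I\subseteq T_j$ is either impossible or prescribes at least $|I|/t_j$ values of $\phi_j$, so it has probability at most $(\kappa/k)^{|I|}$. Summing over the $k^{|I|}$ ways of distributing $I$ among the $T_j$ gives \eqref{eq:spreadset}.

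Let $N=|\Omega|$ and let $M$ be large. Take independent copies of $T$ in $M$ disjoint copies of $\Omega$. Their union $T^*$ again satisfies \eqref{eq:spreadset}. Let $X\in\F_2^{NM}$ be uniformly random subject to vanishing on $T^*$, and let $\mu$ be its distribution. An affine subspace $U$ of codimension $s$ determines a set $J$ of $s$ coordinates as functions of the others. Therefore
\[
\mu(U)\ \le\ 2^{-s}\,\E\,2^{|T^*\cap J|}\ =\ 2^{-s}\sum_{I\subseteq J}\Pr[I\subseteq T^*]\ \le\ 2^{-s}2^{cs/2}.
\]
A sum of $k$ points of $\supp\mu$ has a zero coordinate in every block. So the $k$-fold sumset of $\supp\mu$ has density at most $(1-2^{-N})^M$.

It remains to pass from $\mu$ to a set. The value $\mu(x)$ depends only on how often each element of $\F_2^N$ occurs as a block of $x$. Thus $\mu$ takes at most $R=(M+1)^{2^N}$ values, and some level set $A_0\subseteq\supp\mu$ has $\mu(A_0)\ge1/R$. If $\alpha_0$ is the density of $A_0$, then its density in any affine subspace of codimension $s$ is at most $R\,2^{cs/2}\alpha_0$.

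Choose an affine subspace $V$ that maximizes $2^{-c\codim V}|A_0\cap V|/|V|$, and let $A=A_0\cap V$. By maximality, $A$ is $c$-spread in $V$. Comparing $V$ with the whole space gives $2^{\codim V}\le R^{2/c}$. So $kA$ has density at most $R^{2/c}(1-2^{-N})^M$ in its translate of $V$, and this tends to $0$ as $M\to\infty$. Identifying $V$ with some $\F_2^n$ completes the proof.
\end{proof}

\appendix
\section{Appendix: Signed subspaces inside a quadric}\label{app:quadric}

We prove the statement from the introduction that separates signed subspaces from their reductions modulo $2$.

\begin{proposition}
Let $n$ be even and let $Q(x)=x_1x_2+x_3x_4+\dots+x_{n-1}x_n$. Every signed subspace contained in $\{x\in\F_2^n:Q(x)=1\}$ has codimension at least $n/16$.
\end{proposition}

\begin{proof}
Write rational-valued functions as multilinear polynomials $f=\sum_Tc_Tx^T$, where $x^T=\prod_{i\in T}x_i$, and put
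\[
w'(f)=\min_T\Big(v(c_T)-\tfrac34|T|\Big).
\]
For individual terms we have
\begin{equation}\label{eq:terms}
w'(cx^T\cdot c'x^{T'})=w'(cx^T)+w'(c'x^{T'})+\tfrac34|T\cap T'|,
\end{equation}
so $w'(fg)\ge w'(f)+w'(g)$ for all $f$ and $g$.

Let $h=\sum_Tc_Tx^T$ be a signed subspace of codimension $r$ inside the quadric. Since $(-1)^{\gamma\cdot x}=\prod_{i\in\gamma}(1-2x_i)$, the third part of Lemma \ref{lem:basic} gives $v(c_T)\ge|T|-r$ for every $T$. Some $c_T$ is odd, so $w'(h)\le0$. Hence a set $T$ attaining the minimum in $w'(h)$ has $|T|\le4r$. Fix such a set.

Let $I$ be the set of indices $i$ for which the pair $\{2i-1,2i\}$ is disjoint from $T$, and let $J$ be the union of these pairs. At most $4r$ indices lie outside $I$. Put
\[
g=\prod_{i\in I}(1-2x_{2i-1}x_{2i}),\qquad g'=\prod_{i\notin I}(1-2x_{2i-1}x_{2i}).
\]
Then $gg'=(-1)^Q$ and $g^2=1$. As $h$ is supported on $\{Q=1\}$, it follows that $hg=-hg'$.

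We have $w'(g')\ge-2r$, so $w'(hg')\ge w'(h)-2r$. On the other hand, $w'(g)=-|I|/2$, and this minimum is attained only by the term in $x^J$. Consider the products of a term of $h$ and a term of $g$ that contribute to the coefficient of $x^{T\cup J}$ in $hg$. By \eqref{eq:terms}, the product of the terms in $x^T$ and $x^J$ has $w'$-value $w'(h)-|I|/2$, and every other such product has a strictly larger value. Hence $w'(hg)\le w'(h)-|I|/2$. Comparing the two bounds gives $|I|\le4r$, and so $n/2\le8r$.
\end{proof}

\end{document}
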